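\documentclass[12pt,leqno]{article}

\title{Classical consequences of continuous choice principles
by computation with advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\el}{\ensuremath{\mathsf{EL}}}
\newcommand{\rca}{\ensuremath{\mathsf{RCA}}}
\newcommand{\wkl}{\ensuremath{\mathsf{WKL}}}
\newcommand{\mk}{\ensuremath{\mathsf{M}}}
\newcommand{\ia}{\ensuremath{\mathsf{IA}}}
\newcommand{\qfac}{\ensuremath{\mathsf{QF}\mbox{-}\mathsf{AC}}}
\newcommand{\gc}{\ensuremath{\mathsf{GC}}}
\newcommand{\cn}{\ensuremath{\mathsf{CN}}}
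\newcommand{\Ng}{\mathrm{N}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\res}[2]{\overline{#1}#2}
\newcommand{\cat}{{}^\frown}
\newcommand{\defd}{{\downarrow}}
\newcommand{\yields}{\mathrel{\Downarrow}}
\newcommand{\rz}{\Vdash}
\newcommand{\fail}{{\dagger}}
\newcommand{\app}[2]{\{#1\}(#2)}
\newcommand{\bind}[3]{(#1\leftarrow#2;\,#3)}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Dorais proved that if a statement
  \(\forall\xi(B(\xi)\to\exists\zeta A(\xi,\zeta))\) of suitable shape follows
  from the generalized continuity principle in intuitionistic analysis, then
  its sequential form is provable in \rca. He proved the same for the
  Lifschitz variant of that principle and \(\rca+\wkl\). His arguments rest on
  the characterization theorems for two different notions of realizability.
  We give a single short proof of both results from first principles.
  Our realizers are programs that read an infinite word of advice and may
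  reject it. An alphabet with one letter gives the first result and an
  alphabet with two letters gives the second.
\end{abstract}

\section*{Introduction}

For Brouwer, a witness chosen for each point of Baire space can only be chosen
continuously. This is classically false, but it leaves a classical trace.
A continuous way of finding witnesses for
\begin{equation}\label{E:Basic}
  \forall\xi(B(\xi)\to\exists\zeta A(\xi,\zeta))
\end{equation}
can be applied to infinitely many instances at once, and so it yields the
\emph{sequential form}
\begin{equation}\label{E:Seq}
  \forall\xi(\forall n B(\xi_n)\to\exists\zeta\forall n A(\xi_n,\zeta_n)).
\end{equation}

Hirst and Mummert~\cite{HM} showed that suitable statements provable in
intuitionistic arithmetic in finite types have sequential forms provable in
weak classical systems; see~\cite{FK} for further results in finite types.
Dorais~\cite{Dorais} obtained two such theorems for systems that contain
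continuity principles. With notation recalled below, they state that
\begin{align*}
  \el+\gc+\cn\vdash\eqref{E:Basic}
    &\quad\text{implies}\quad \rca\vdash\eqref{E:Seq},\\
  \el+\wkl+\gc_L+\cn_L\vdash\eqref{E:Basic}
    &\quad\text{implies}\quad \rca+\wkl\vdash\eqref{E:Seq},
\end{align*}
where \(B\in\Ng_K\) and \(A\in\Gamma_K\) in the first line, and
\(B\in\Ng_L\) and \(A\in\Gamma_L\) in the second.
He derives the first from Troelstra's analysis~\cite{Troelstra} of Kleene's
realizability with functions~\cite{KV}, and the second from van Oosten's
analysis~\cite{vO90} of its Lifschitz variant. Most of the work lies in those
sources, especially in van Oosten's calculus of codes for compact sets, which
is needed already to interpret the rules of logic.

We prove both theorems together (Corollary~\ref{C:Main}), along with Dorais's
stronger extraction results (Proposition~\ref{P:Extract}), without quoting any
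theorem about realizability. The idea is to leave compact sets uncoded for as
long as possible. A program with binary advice has a compact set of possible
values, yet two such programs are composed just by giving each of them half of
the advice. Logic and induction can therefore be interpreted with no appeal to
compactness. A code for a compact set is computed only once, at the point where
the axiom \(\gc_L\) asks for one. As a by-product, we remove the
\(\Pi^0_1\)-bounding hypothesis from Dorais's version of the second theorem for
restricted induction (Remark~\ref{R:Induction}).

The ingredients have their own history. Nondeterministic computation on infinite
words goes back to Ziegler~\cite{Ziegler}. The model with advice, and composition
by splitting the advice, are due to Brattka, de~Brecht and
Pauly~\cite[\S7]{BBP}. Lemma~\ref{L:Range} is a formal version of the link with
compact-valued maps found by Brattka and Gherardi~\cite{BG}. Our realizability
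clauses follow the pattern of realizability with nondeterministic
application~\cite{CMT,CGKM} and of van den Berg's Kuroda-style
translation~\cite{vdB}. With one letter they are Kleene's clauses in another
coding, and Lemma~\ref{L:Truth} is the counterpart of familiar lemmas
in~\cite{Troelstra,vO90}. Other approaches to Lifschitz realizability, for
toposes and set theories, use local operators~\cite{vO96}, formal
topologies~\cite{RS} and Weihrauch degrees~\cite{Kihara}. What we add is that
programs with advice realize \gc\ and \(\gc_L\) directly, by an argument that
can be carried out in full within the weak systems at issue.

\section{The systems \el\ and \rca}\label{S:Systems}

We use the systems of~\cite{Dorais}. There are variables for numbers and for
functions. Terms are formed with \(0\), successor, symbols for the primitive
recursive functions, evaluation \(\tau(t)\), abstraction \(\lambda x.t\), and an
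iterator \(\mathsf{R}\) satisfying \((\mathsf{R}t\tau)(0)=t\) and
\((\mathsf{R}t\tau)(x+1)=\tau((\mathsf{R}t\tau)(x))\). The atomic formulas are
\(\bot\) and the equations between number terms. The logical operations are
\(\land,\to,\forall,\exists\). Disjunction is defined from \(\exists\), and
\(=\) and \(\leq\) between functions are defined pointwise.

The system \el\ has intuitionistic logic, quantifier-free axioms for equality
and for the term formers, and the schemes
\begin{gather*}
  \tag{\ia}\forall x(A(x)\to A(x+1))\to\forall x(A(0)\to A(x)),\\
  \tag{\qfac}\forall x\exists y D(x,y)\to\exists\alpha\forall x D(x,\alpha(x)).
\end{gather*}
Here and below \(D\) is quantifier-free, while \(A\) is arbitrary. Adding the
law of excluded middle gives \rca. We also consider Markov's principle and weak
K\"onig's lemma,
\begin{gather*}
  \tag{\mk}\lnot\lnot\exists x(\alpha(x)=0)\to\exists x(\alpha(x)=0),\\
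  \tag{\wkl}\mathrm{Tr}(\alpha,\beta)\land
    \forall n\exists u(|u|=n\land\alpha(u)=0)\to
    \exists\xi\leq\beta\,\forall n(\alpha(\res{\xi}{n})=0),
\end{gather*}
where \(\mathrm{Tr}(\alpha,\beta)\) is the \(\Pi^0_1\) formula saying that the
zeros of \(\alpha\) form a tree bounded by \(\beta\).

Finite strings are coded by numbers. We write \(\res{\alpha}{n}\) for the
initial segment of \(\alpha\) of length \(n\), and \(u\subset\alpha\) if \(u\)
is an initial segment of \(\alpha\). The function \(u^*\) is the string \(u\)
followed by zeros. The halves and the columns of \(\alpha\) are
\[
  \alpha\pi_0=\lambda n.\alpha(2n),\quad
  \alpha\pi_1=\lambda n.\alpha(2n+1),\quad
  \alpha_m=\lambda n.\alpha(2^m(2n+1)-1),
\]
and \(\seq{\alpha,\beta}\) is the function with halves \(\alpha\) and \(\beta\).
Observe that \(\alpha_0=\alpha\pi_0\) and \(\alpha_{m+1}=(\alpha\pi_1)_m\).
A number \(t\) written where a function is expected stands for \(\lambda n.t\),
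and a function \(\gamma\) written where a number is expected stands for
\(\gamma(0)\).

We use some elementary facts about \el\ without comment. All formulas respect
equality of functions. Formulas whose only quantifiers are bounded number
quantifiers are decidable and equivalent to equations, so we treat them as
quantifier-free. Up to equivalence, the \(\Sigma^0_1\) formulas are closed under
\(\land\), \(\lor\) and \(\exists x\). We also need Kleene's normal form
theorem, whose standard proof we include.

\begin{lemma}\label{L:NF}
  For every \(\Sigma^0_1\) formula \(\varphi\) and function variables
  \(\beta^1,\dots,\beta^r\) there is a quantifier-free \(\theta\), not containing
  these variables, such that
  \(\el\vdash\varphi\leftrightarrow
  \exists l\,\theta(\res{\beta^1}{l},\dots,\res{\beta^r}{l})\).
\end{lemma}

\begin{proof}
  We take \(r=1\); the general case differs only in notation. Call a number term
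  \(m\) a \emph{modulus} for \(t\) if, provably, \(t(\beta')=t(\beta)\) whenever
  \(\beta'\) agrees with \(\beta\) below \(m(\beta)\). Every term has a modulus,
  by induction on terms, where a function term \(\tau\) is handled through
  \(\tau(x)\). For \(\beta(x)\) take \(x+1\), and for other variables and
  constants take \(0\). For \((\lambda y.s)(x)\) take the modulus of \(s\) at
  \(y=x\). In the remaining cases take the largest of the following: for
  \(f(t_1,\dots,t_j)\), the moduli of the \(t_i\); for \(\tau(s)\), the modulus
  of \(s\) and that of \(\tau(x)\) at \(x=s\); for \((\mathsf{R}s\tau)(x)\), the
  modulus of \(s\) and those of \(\tau(y)\) at \(y=(\mathsf{R}s\tau)(i)\) for
  \(i<x\). The last case is verified by quantifier-free induction.

  Now let \(\varphi\) be \(\exists y(t(\beta,y)=0)\), let \(m\) be a modulus for
  \(t\), and let \(\theta(u)\) be
  \(\exists y\leq|u|\,(m(u^*,y)\leq|u|\land t(u^*,y)=0)\).
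  Then \(\theta(\res{\beta}{l})\) implies \(\varphi\). Conversely, if
  \(t(\beta,y)=0\), then \(\theta(\res{\beta}{l})\) holds once \(l\) exceeds
  \(y\) and the values at \((\beta,y)\) of \(m\) and of a modulus for \(m\).
\end{proof}

\subsection{Programs with advice in \el}

Fix \(k\in\{1,2\}\) for the rest of the paper. An \emph{advice} is a function
with all values less than \(k\), and \(X,Y,Z\) range over advice. Thus there is
just one advice when \(k=1\). A \emph{message} is either a string or the extra
symbol \(\fail\), coded by a number in some fixed way.

\begin{definition}
  A \emph{program} is a \(\Sigma^0_1\) formula \(F(X,v)\), read ``\(F\) emits the
  message \(v\) on \(X\).'' Its other free variables are its inputs.
  \begin{itemize}
  \item \(F\) \emph{accepts} \(X\) if it does not emit \(\fail\) on \(X\).
  \item \(F\) \emph{returns} \(\gamma\) on \(X\) if the messages it emits on
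    \(X\) are exactly the initial segments of \(\gamma\). We then call
    \(\gamma\) a \emph{value} of \(F\).
  \item \(F\) \emph{converges} if it accepts some advice and returns a function
    on every advice that it accepts.
  \item \(F\yields P\) means that \(F\) converges and all its values have the
    property \(P\).
  \end{itemize}
\end{definition}

\noindent
These notions are formulas of \el, and in this subsection we reason in \el.
We write \(F\equiv G\) if \(F\) and \(G\) emit the same messages on every advice.
Five constructions will be used.

\paragraph{Terms.}
A term \(\tau\) is identified with the program \(v\subset\tau\), which converges
and has \(\tau\) as its only value.

\paragraph{Search.}
The program \(\mu D\) emits the strings \(v\) such that, for each \(n<|v|\),
\(v(n)\) is the least \(m\) with \(D(n,m)\). If \(\forall n\exists m D(n,m)\),
then by \qfac\ it converges, and its value \(\gamma\) satisfies
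\(\forall n D(n,\gamma(n))\).

\paragraph{Codes.}
For function variables \(a\) and \(b\), let \(\app{a}{b}\) be the program
\[\exists l\,\bigl(a(\seq{\res{b}{l},\res{X}{l},v})=0\bigr).\]
Given a program \(G\) and a function variable \(b\), use Lemma~\ref{L:NF} to
write \(G\) as \(\exists l\,\theta(\res{b}{l},\res{X}{l},v)\). Let
\(\Lambda b.G\) be a term that vanishes at \(\seq{u,w,v}\) exactly when
\(\theta(u,w,v)\). This term does not contain \(b\), and
\begin{equation}\label{E:Code}
  \app{\Lambda b.G}{b}\equiv G.
\end{equation}
For a number variable \(x\) put \(\Lambda x.G=\Lambda b.G[x/b(0)]\), so that
\(\app{\Lambda x.G}{x}\equiv G\) as well.

\paragraph{Sequencing.}
Given a program \(G\) and a function variable \(\gamma\), write \(G\) as
\(\exists l\,G^\circ(\res{\gamma}{l},X,v)\) with \(G^\circ\) quantifier-free and
free of \(\gamma\). Declare that \(G^\circ(\fail,X,v)\) holds just when
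\(v=\fail\). For a program \(F\), let \(\bind{\gamma}{F}{G}\) be the program
\[\exists u\,\bigl(F(X\pi_1,u)\land G^\circ(u,X\pi_0,v)\bigr).\]

\begin{lemma}\label{L:Bind}
  Suppose that \(F\yields P\), and that \(G(\gamma)\yields Q\) for every
  \(\gamma\) with property \(P\), where \(Q\) does not depend on \(\gamma\).
  Then \(\bind{\gamma}{F}{G}\yields Q\).
\end{lemma}

\begin{proof}
  Call the composite program \(H\). If \(F\) emits \(\fail\) on \(X\pi_1\), then
  \(H\) emits \(\fail\) on \(X\). If \(F\) returns \(\gamma\) on \(X\pi_1\), then
  \(H\) emits on \(X\) exactly what \(G(\gamma)\) emits on \(X\pi_0\).

  Suppose that \(H\) accepts \(X\). Then \(F\) accepts \(X\pi_1\), and so returns
  some \(\gamma\) with property \(P\). Hence \(G(\gamma)\) accepts \(X\pi_0\) and
  returns a function with property \(Q\), which \(H\) also returns. Finally, take
  \(Y\) accepted by \(F\), let \(\gamma\) be the function returned on \(Y\), and
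  take \(Z\) accepted by \(G(\gamma)\). Then \(H\) accepts \(\seq{Z,Y}\).
\end{proof}

\noindent
With fresh function variables \(a\) and \(b\), we abbreviate
\begin{align*}
  F\pi_i&=\bind{a}{F}{a\pi_i},\\
  \seq{F,G}&=\bind{a}{F}{\bind{b}{G}{\seq{a,b}}},\\
  F\cdot G&=\bind{a}{F}{\bind{b}{G}{\app{a}{b}}}.
\end{align*}

\paragraph{Iteration.}
Given a program \(G(i,\gamma)\), let \(I(n,b)\) be the program that emits \(v\)
on \(X\) if there are messages \(u_0,\dots,u_n\) with \(u_0\subset b\),
\(u_n=v\), and \(G^\circ(i,u_i,X_{n-1-i},u_{i+1})\) for all \(i<n\).
Since \(X_0=X\pi_0\) and \(X_{j+1}=(X\pi_1)_j\), splitting off the last step
gives
\begin{equation}\label{E:Iter}
  I(0,b)\equiv b,\qquad I(n+1,b)\equiv\bind{\gamma}{I(n,b)}{G(n,\gamma)}.
\end{equation}

\subsection{The set of values of a program in \el}

The continuity principles are stated with Kleene's application \(\alpha|\xi\).
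Its value at \(n\) is \(\alpha(w)-1\), where \(w\) is the shortest initial
segment of \(\seq{n}\cat\xi\) with \(\alpha(w)\neq0\). We write
\(\alpha|\xi\defd\) if there is such a \(w\) for every \(n\); the function
\(\alpha|\xi\) then exists by \qfac. A function \(\delta\) codes the sets
\[
  [\delta]_1=\{\delta\},\qquad
  [\delta]_2=\{\zeta\leq\delta\pi_0:\forall l\,(\delta\pi_1(\res{\zeta}{l})=0)\}.
\]

For a program \(F\) and a new variable \(\zeta\), let \(F^\zeta\) emit everything
that \(F\) emits, and let it also emit \(\fail\) whenever \(F\) emits a string
\(u\) such that \(u(2n)\neq\zeta(n)\) for some \(n\) with \(2n<|u|\).
If \(F\) converges, then clearly
\begin{equation}\label{E:Filter}
  \begin{minipage}{0.82\textwidth}
    \(F^\zeta\) accepts \(X\) if and only if \(F\) returns on \(X\) some
    \(\gamma\) with \(\gamma\pi_0=\zeta\), and in that case \(F^\zeta\) returns
    the same \(\gamma\).
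  \end{minipage}
\end{equation}

\begin{lemma}\label{L:Range}
  For every program \(F\) and function variable \(\xi\) there is a term
  \(\alpha\), not containing \(\xi\), for which the following is provable in
  \el\ if \(k=1\), and in \(\el+\wkl+\mk\) if \(k=2\): if \(F\) converges, then
  \(\alpha|\xi\defd\) and
  \[[\alpha|\xi]_k=\{\gamma\pi_0:\gamma\text{ is a value of }F\}.\]
\end{lemma}

\begin{proof}
  Call the right-hand side \(V\). It is enough to find a \(\Sigma^0_1\) formula
  \(\psi(n,m)\) such that, when \(F\) converges, we have
  \(\forall n\exists m\,\psi(n,m)\), and \([\delta]_k=V\) whenever
  \(\forall n\,\psi(n,\delta(n))\). Indeed, write \(\psi\) as
  \(\exists l\,\rho(n,m,\res{\xi}{l})\) by Lemma~\ref{L:NF}. Let
  \(\alpha(\seq{n}\cat u)=m+1\) for the least \(m\leq|u|\) such that
  \(\rho(n,m,w)\) holds for some initial segment \(w\) of \(u\). Let \(\alpha\)
  vanish if there is no such \(m\), and on the empty string. Then
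  \(\alpha|\xi\defd\) and \(\forall n\,\psi(n,(\alpha|\xi)(n))\).

  If \(k=1\), let \(\psi(n,m)\) say that, on the only advice, \(F\) emits a
  string \(u\) with \(|u|>2n\) and \(u(2n)=m\).

  If \(k=2\), we must describe a bound and a tree. For the bound, write
  \[\text{``\(F\) emits on \(X\) either \(\fail\) or a string \(u\) with
  \(|u|>2n\) and \(u(2n)=j\)''}\]
  as \(\exists l\,\theta(n,j,\res{X}{l})\). Let \(U_n\) be the decidable tree of
  binary strings \(w\) such that \(\theta(n,j,w')\) fails for all \(j\leq|w|\)
  and all initial segments \(w'\) of \(w\). On a path through \(U_n\), the
  program \(F\) would emit neither \(\fail\) nor a string longer than \(2n\),
  contrary to convergence. So \wkl\ and \mk\ give an \(m\) such that \(U_n\) has
  no string of length \(m\). Let \(\psi(2n,m)\) state this property of \(m\).
  It implies that \(\gamma(2n)\leq m\) for every value \(\gamma\) of \(F\).

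  For the tree, write ``\(F^\zeta\) emits \(\fail\) on \(X\)'' as
  \(\exists l\,\eta(\res{X}{l},\res{\zeta}{l})\). Let \(E(z)\) say that some
  binary string \(w\) of length \(|z|\) satisfies
  \(\lnot\eta(\res{w}{i},\res{z}{i})\) for all \(i\leq|z|\). By \wkl, we have
  \(\forall l\,E(\res{\zeta}{l})\) if and only if \(F^\zeta\) accepts some
  advice. By~\eqref{E:Filter}, this holds if and only if \(\zeta\in V\).
  Let \(\psi(2z+1,m)\) be \(m=0\leftrightarrow E(z)\). As \(E\) is decidable,
  \(\psi\) has the required properties.
\end{proof}

\section{Classical consequences of \gc\ and \(\gc_L\)}\label{S:Main}

\begin{definition}\mbox{}
  \begin{itemize}
  \item \(\Ng_1\) is generated by \(\land,\to,\forall\) from the formulas \(D\),
    \(\exists xD\) and \(\exists\xi D\), with \(D\) quantifier-free.
  \item \(\Ng_2\) is generated in the same way from these and the formulas
    \(\exists\xi\leq\tau\,\forall zD\) and \(\exists x\leq t\,\forall zD\), where
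    the bound does not contain the variable being bounded.
  \item \(\Gamma_k\) is generated from the quantifier-free formulas by
    \(\land,\forall,\exists\) and by implications whose hypothesis is in
    \(\Ng_k\).
  \end{itemize}
\end{definition}

\noindent
In~\cite{Dorais}, the subscripts \(1\) and \(2\) are written \(K\) and \(L\).
An immediate induction shows that \(\Ng_k\subseteq\Gamma_k\). Note that \mk\ is
in \(\Ng_1\) and that \wkl\ is in \(\Ng_2\).

For \(B\in\Ng_k\) and arbitrary \(A\), both possibly with parameters, consider
the scheme
\[\tag{\(\gc_k\)}
  \forall\xi(B(\xi)\to\exists\zeta A(\xi,\zeta))\to\exists\alpha\,C(\alpha),
\]
where \(C(\alpha)\) is
\[
  \forall\xi\bigl(B(\xi)\to\alpha|\xi\defd\land[\alpha|\xi]_k\neq\varnothing\land
  \forall\zeta\in[\alpha|\xi]_k\,A(\xi,\zeta)\bigr).
\]
Here \(\neq\varnothing\) means ``inhabited.'' Then \(\gc_1\) is Troelstra's
principle \gc, and \(\gc_2\) is van Oosten's principle \(\gc_L\).
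We spell out \(C(\alpha)\), equivalently over \el, as
\(P\land\forall\xi\forall\delta\forall\zeta(Q\to A)\), where
\begin{align*}
  P&\quad\text{is}\quad\forall\xi\bigl(B(\xi)\to\alpha|\xi\defd\land
     \forall\delta(\delta=\alpha|\xi\to[\delta]_k\neq\varnothing)\bigr),\\
  Q&\quad\text{is}\quad B(\xi)\land\delta=\alpha|\xi\land\zeta\in[\delta]_k.
\end{align*}
The formulas \(\alpha|\xi\defd\) and \(\delta=\alpha|\xi\) are \(\Pi^0_2\), and
\(\zeta\in[\delta]_k\) is \(\Pi^0_1\). We read \([\delta]_1\neq\varnothing\) as
\(0=0\), and \([\delta]_2\neq\varnothing\) as
\(\exists\zeta\leq\delta\pi_0\,\forall l(\delta\pi_1(\res{\zeta}{l})=0)\).
Thus \(P\) and \(Q\) are in \(\Ng_k\).

From now on, \(T=\el+\Delta\), where \(\Delta\) is any set of sentences from
\(\Ng_k\) that includes (the closures of) \wkl\ and \mk\ if \(k=2\).
The letters \(a,b,c,q\) are function variables. The letter \(\nu\) is a variable
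of either sort, and \(t\) is a term of the same sort.

\begin{definition}
  We define a formula \(a\rz A\) by recursion on \(A\). Here \(F\yields A\) means
  that \(F\) converges and that \(c\rz A\) for all its values \(c\).
  \begin{itemize}
  \item \(a\rz A\) is \(A\), if \(A\) is atomic.
  \item \(a\rz A\land B\) is \((a\pi_0\rz A)\land(a\pi_1\rz B)\).
  \item \(a\rz A\to B\) is \(\forall b\,(b\rz A\to\app{a}{b}\yields B)\).
  \item \(a\rz\forall\nu A\) is \(\forall\nu\,(\app{a}{\nu}\yields A)\).
  \item \(a\rz\exists\nu A\) is \(a\pi_1\rz A[\nu/a\pi_0]\).
  \end{itemize}
\end{definition}

\noindent
The definition commutes with substitution of terms. For a term \(\tau\), the
statements \(\tau\yields A\) and \(\tau\rz A\) are equivalent.

\begin{lemma}\label{L:Rules}
  The following are provable in \el.
  \begin{itemize}
  \item[\((\bot)\)] If \(F\yields\bot\), then \(\bot\).
  \item[\((\land)\)] If \(F\yields A\) and \(G\yields B\), then
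    \(\seq{F,G}\yields A\land B\).\\
    If \(F\yields A\land B\), then \(F\pi_0\yields A\) and \(F\pi_1\yields B\).
  \item[\((\to)\)] If \(\forall b(b\rz A\to G\yields B)\), then
    \(\Lambda b.G\yields(A\to B)\).\\
    If \(F\yields(A\to B)\) and \(G\yields A\), then \(F\cdot G\yields B\).
  \item[\((\forall)\)] If \(\forall\nu(G\yields A)\), then
    \(\Lambda\nu.G\yields\forall\nu A\).\\
    If \(F\yields\forall\nu A\), then \(F\cdot t\yields A[\nu/t]\).
  \item[\((\exists)\)] If \(F\yields A[\nu/t]\), then
    \(\seq{t,F}\yields\exists\nu A\).\\
    If \(F\yields\exists\nu A\) and
    \(\forall\nu\forall b(b\rz A\to G\yields B)\), with \(\nu\) not free in
    \(B\), then \(\bind{c}{F}{G[\nu/c\pi_0,\,b/c\pi_1]}\yields B\).
  \end{itemize}
\end{lemma}

\begin{proof}
  The first holds because a convergent program has a value. The two statements
  about \(\Lambda\) follow from~\eqref{E:Code}. Each of the others follows from
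  the relevant clause for \(\rz\) by one or two applications of
  Lemma~\ref{L:Bind}.
\end{proof}

\begin{lemma}\label{L:Truth}\mbox{}
  \begin{enumerate}[\upshape\bfseries(a)]
  \item If \(A\in\Gamma_k\), then \(\el\vdash(a\rz A)\to A\).
  \item If \(B\in\Ng_k\), then there is a program \(W_B\), whose inputs are free
    variables of \(B\), such that \(\el\vdash B\to W_B\yields B\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove both parts by one induction on formulas.

  (a) The atomic case and the cases of \(\land\) and \(\exists\) are immediate.
  If \(a\rz\forall\nu A\), then for each \(\nu\) the program \(\app{a}{\nu}\) has
  a value, which realizes \(A\); so \(A\) holds. Suppose that \(a\rz B\to A\) with
  \(B\in\Ng_k\), and assume \(B\). By~(b) we have \(a\cdot W_B\yields A\), so
  \(A\) has a realizer and therefore holds.

  (b) Let \(W_B\) be \(\lambda n.0\) for atomic \(B\), and put
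  \[
    W_{B\land B'}=\seq{W_B,W_{B'}},\quad
    W_{B\to B'}=\Lambda b.W_{B'},\quad
    W_{\forall\nu B}=\Lambda\nu.W_B.
  \]
  These are correct by Lemma~\ref{L:Rules}. For the implication, note that
  \(b\rz B\) implies \(B\) by~(a), since \(\Ng_k\subseteq\Gamma_k\).

  The remaining formulas have the form \(\exists\nu B\) with \(B\in\Ng_k\).
  It suffices to find a program \(S\) such that, if \(\exists\nu B\), then \(S\)
  converges and all its values satisfy \(B\). We can then take
  \(W_{\exists\nu B}=\bind{\gamma}{S}{\seq{\gamma,W_B[\nu/\gamma]}}\).
  \begin{itemize}
  \item For \(\exists xD(x)\), let \(S\) search for the least \(x\) with
    \(D(x)\). That is, \(S=\mu D'\), where \(D'(n,m)\) is \(D(m)\).
  \item For \(\exists\xi D(\xi)\), write \(D(\xi)\) as
    \(\exists l\,\theta(\res{\xi}{l})\). If \(\exists\xi D\), then some string
    \(u\) satisfies \(\theta(u)\), and any such \(u\) satisfies \(D(u^*)\).
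    Let \(S\) search for \(u\) as above and then return \(u^*\).
  \item For \(\exists\xi\leq\tau\,\forall zD(\xi,z)\) we have \(k=2\), and \(S\)
    guesses the witness. Put \(\xi^X=\lambda n.\sum_{i<\tau(n)}X_n(i)\). As \(X\)
    varies, \(\xi^X\) runs through exactly the functions bounded by \(\tau\).
    On \(X\), let \(S\) emit the initial segments of \(\xi^X\), and let it emit
    \(\fail\) if \(\exists z\lnot D(\xi^X,z)\). Then \(S\) accepts \(X\) if and
    only if \(\forall zD(\xi^X,z)\), and in that case it returns \(\xi^X\).
    For \(\exists x\leq t\,\forall zD(x,z)\), do the same with
    \(\tau=\lambda n.t\) and \(D(\xi^X(0),z)\).\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}\label{T:Sound}
  If \(T+\gc_k\vdash A\), then \(T\vdash F\yields A\) for some program \(F\).
  Consequently, \(T+\gc_k\) is conservative over \(T\) for formulas in
  \(\Gamma_k\).
\end{theorem}

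\begin{proof}
  The second statement follows from the first by Lemma~\ref{L:Truth}(a).
  For the first, we show by induction on a natural deduction of \(A\) from open
  assumptions \(A_1,\dots,A_n\) that there is a program \(F\) such that \(T\)
  proves
  \[(a_1\rz A_1)\land\dots\land(a_n\rz A_n)\to F\yields A.\]
  An assumption \(A_i\) is handled by the term \(a_i\), and the rules of
  inference are handled by Lemma~\ref{L:Rules}. It remains to treat the axioms.
  Every axiom of \(T\) other than \qfac\ and \ia\ is in \(\Ng_k\), so
  Lemma~\ref{L:Truth}(b) applies to it.

  \emph{The scheme \qfac.} If \(c\rz\forall x\exists yD(x,y)\), then
  \(\forall x\exists yD(x,y)\) by Lemma~\ref{L:Truth}(a), so \(\mu D\) converges
  to a choice function. Hence the axiom is realized by
  \(\Lambda c.\bind{\gamma}{\mu D}{\seq{\gamma,W_{\forall xD(x,\gamma(x))}}}\).

  \emph{The scheme \ia.} Suppose that \(c\rz\forall x(A(x)\to A(x+1))\) and
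  \(b\rz A(0)\). Let \(I\) be the iteration of
  \(G(i,\gamma)=(c\cdot i)\cdot\gamma\). If \(\gamma\rz A(i)\), then
  \(G(i,\gamma)\yields A(i+1)\). So~\eqref{E:Iter} and Lemma~\ref{L:Bind} give
  \(I(x,b)\yields A(x)\), by induction on \(x\). Hence the axiom is realized by
  \(\Lambda c.\Lambda x.\Lambda b.I(x,b)\).

  \emph{The scheme \(\gc_k\).} Suppose that
  \(c\rz\forall\xi(B\to\exists\zeta A)\), and put \(F=(c\cdot\xi)\cdot W_B\).
  Then \(B(\xi)\) implies \(F\yields\exists\zeta A(\xi,\zeta)\). Let \(\alpha\) be
  the term that Lemma~\ref{L:Range} gives for \(F\) and \(\xi\), and substitute
  it in \(P\), \(Q\) and \(W_P\). Whenever \(B(\xi)\) holds,
  \(\alpha|\xi\defd\) and \([\alpha|\xi]_k\) is the inhabited set of first halves
  of values of \(F\). Thus \(P\) holds, and so \(W_P\yields P\).

  Next suppose that \(q\rz Q\). Then \(Q\) holds by Lemma~\ref{L:Truth}(a), so
  \(F\yields\exists\zeta A\) and \(\zeta\) is the first half of a value of \(F\).
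  By~\eqref{E:Filter}, \(F^\zeta\) converges, and its values are realizers of
  \(\exists\zeta A\) whose first half is \(\zeta\). Therefore
  \(F^\zeta\pi_1\yields A(\xi,\zeta)\). Hence the axiom is realized by
  \[
    \Lambda c.\bigl\langle\alpha,\seq{W_P,\;
    \Lambda\xi.\Lambda\delta.\Lambda\zeta.\Lambda q.F^\zeta\pi_1}\bigr\rangle.
    \qedhere
  \]
\end{proof}

\begin{proposition}\label{P:Extract}
  Let \(B\in\Ng_k\) and \(A\in\Gamma_k\). If \(T+\gc_k\) proves~\eqref{E:Basic},
  then \(T\) proves both \(\exists\alpha\,C(\alpha)\) and the sequential
  form~\eqref{E:Seq}.
\end{proposition}

\begin{proof}
  The theory \(T+\gc_k\) proves \(\exists\alpha\,C(\alpha)\). This formula is in
  \(\Gamma_k\), because \(P,Q\in\Ng_k\) and \(A\in\Gamma_k\). So \(T\) proves it,
  by Theorem~\ref{T:Sound}.

  Now argue in \(T\). Take \(\alpha\) with \(C(\alpha)\), and suppose that
  \(\forall nB(\xi_n)\). By \qfac\ there is a \(\delta\) with
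  \(\delta_n=\alpha|\xi_n\) for all \(n\). Each \([\delta_n]_k\) is inhabited, and
  we need only find a \(\zeta\) with \(\zeta_n\in[\delta_n]_k\) for all \(n\).
  If \(k=1\), take \(\zeta=\delta\).

  If \(k=2\), let \(V_n\) be the tree of strings bounded by \(\delta_n\pi_0\) all
  of whose initial segments are zeros of \(\delta_n\pi_1\). Its paths are the
  elements of \([\delta_n]_2\). The strings \(z\) whose \(n\)-th column lies in
  \(V_n\) for each \(n<|z|\) form a decidable tree, bounded by the function with
  columns \(\delta_n\pi_0\). This tree has a string of any given length \(l\):
  choose by \qfac\ a string of length \(l\) from each \(V_n\), and interleave
  them. A path \(\zeta\) supplied by \wkl\ is as required.
\end{proof}

\noindent
For \(\Delta=\varnothing\) and \(\Delta=\{\wkl,\mk\}\), the first conclusion
gives the two extraction propositions of~\cite{Dorais}, over the same
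intuitionistic systems. For the main results, let \cn\ be the set of
\(\Ng_K\) sentences provable in \rca, and let \(\cn_L\) be the set of \(\Ng_L\)
sentences provable in \(\rca+\wkl\).

\begin{corollary}[Dorais]\label{C:Main}\mbox{}
  \begin{enumerate}[\upshape\bfseries(a)]
  \item Let \(B\in\Ng_K\) and \(A\in\Gamma_K\). If \(\el+\gc+\cn\)
    proves~\eqref{E:Basic}, then \rca\ proves~\eqref{E:Seq}.
  \item Let \(B\in\Ng_L\) and \(A\in\Gamma_L\). If \(\el+\wkl+\gc_L+\cn_L\)
    proves~\eqref{E:Basic}, then \(\rca+\wkl\) proves~\eqref{E:Seq}.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Apply Proposition~\ref{P:Extract} with \(k=1\) and \(\Delta=\cn\) for~(a).
  For~(b), take \(k=2\) and \(\Delta=\cn_L\), which contains \wkl\ and \mk.
  The theory \(T\) is contained in \rca\ in the first case and in \(\rca+\wkl\)
  in the second.
\end{proof}

\begin{remark}\label{R:Induction}
  Let \(\el_0\) and \(\rca_0\) be the systems with \ia\ restricted to
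  quantifier-free formulas. Corollary~\ref{C:Main} remains true when these
  replace \el\ and \rca\ throughout, including in the definitions of \cn\ and
  \(\cn_L\). To see this, carry out the verifications above in \(\rca_0\) if
  \(k=1\), and in \(\rca_0+\wkl\) if \(k=2\). We used induction on a formula with
  unbounded quantifiers only to realize \ia. That case is now unnecessary, since
  instances of quantifier-free induction belong to \(\Ng_1\). (If proof by cases
  on \(x=0\) is counted as an axiom scheme of \(\el_0\), it is realized by running
  one of two programs according to whether \(x=0\).) Dorais notes this refinement
  for~(a). His refinement of~(b) adds \(\Pi^0_1\)-bounding to the concluding
  theory, and we see that this is not needed.
\end{remark}

\section{Applications}

We first indicate what has been saved in comparison with the earlier proof.
In Lifschitz realizability, a realizer of \(\exists\xi A\) is a code for a
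compact set of candidates. To eliminate the quantifier, one runs the rest of the
proof on every candidate, and must then merge the resulting compact set of
realizers into a single realizer of the conclusion. The merging is defined by
recursion on the conclusion, and it depends on effective operations on codes,
such as images and unions~\cite[\S5]{vO90}. For \(\rz\), an existential formula
has an ordinary witness, and elimination is an instance of Lemma~\ref{L:Bind}.
There is thus no merging and no calculus of codes. Compactness is invoked only in
Lemma~\ref{L:Range} and in the last paragraph of the proof of
Proposition~\ref{P:Extract}, and the Kleene case needs no separate development.

The unprovability results of~\cite{Dorais} use realizability only through
Proposition~\ref{P:Extract} and Corollary~\ref{C:Main}, so they now rest on the
argument above. We recall the basic pair of examples.

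\begin{proposition}[Dorais]\mbox{}
  \begin{enumerate}[\upshape\bfseries(a)]
  \item \(\el+\gc+\cn\) does not prove the lesser limited principle of
    omniscience.
  \item \(\el+\wkl+\gc_L+\cn_L\) does not prove the limited principle of
    omniscience.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write \(Z(\xi)\) for \(\forall n(\xi(n)=0)\). The principle in~(a) has the
  form~\eqref{E:Basic}, with
  \(B\) the formula
  \(\lnot(\exists n(\xi\pi_0(n)\neq0)\land\exists n(\xi\pi_1(n)\neq0))\)
  and \(A\) the formula
  \[(\zeta(0)=0\to Z(\xi\pi_0))\land(\zeta(0)\neq0\to Z(\xi\pi_1)).\]
  Its sequential form separates any two disjoint computably enumerable sets, so
  it fails in the model of \rca\ formed by the computable functions.
  The principle in~(b) has the form~\eqref{E:Basic}, with \(B\) trivial and \(A\)
  the formula
  \[(\zeta(0)=0\to Z(\xi))\land(\zeta(0)\neq0\to\exists n(\xi(n)\neq0)).\]
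  Its sequential form decides the halting problem, so it fails in an
  \(\omega\)-model of \(\rca+\wkl\) whose functions are all low; such a model
  exists by~\cite[\S VIII.2]{Simpson}. In both cases \(B\in\Ng_1\) and
  \(A\in\Gamma_1\), and Corollary~\ref{C:Main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdB}
B.~van den Berg, \emph{A Kuroda-style \(j\)-translation},
Arch. Math. Logic \textbf{58} (2019), 627--634.

\bibitem{BBP}
V.~Brattka, M.~de Brecht, and A.~Pauly,
\emph{Closed choice and a uniform low basis theorem},
Ann. Pure Appl. Logic \textbf{163} (2012), 986--1008.

\bibitem{BG}
V.~Brattka and G.~Gherardi,
\emph{Weihrauch degrees, omniscience principles and weak computability},
J. Symbolic Logic \textbf{76} (2011), 143--176.

\bibitem{CGKM}
L.~Cohen, A.~Grunfeld, D.~Kirst, and \'E.~Miquey,
\emph{From partial to monadic: combinatory algebra with effects},
FSCD 2025, LIPIcs, vol.~337; arXiv:2506.09453.

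\bibitem{CMT}
L.~Cohen, \'E.~Miquey, and R.~Tate,
\emph{Evidenced frames: a unifying framework broadening realizability models},
LICS 2021.

\bibitem{Dorais}
F.~G. Dorais,
\emph{Classical consequences of continuous choice principles from intuitionistic
analysis}, Notre Dame J. Form. Log. \textbf{55} (2014), 25--39; arXiv:1207.6434.

\bibitem{FK}
M.~Fujiwara and U.~Kohlenbach,
\emph{Classical provability of uniform versions and intuitionistic provability},
Math. Log. Q. \textbf{61} (2015), 132--150.

\bibitem{HM}
J.~L. Hirst and C.~Mummert,
\emph{Reverse mathematics and uniformity in proofs without excluded middle},
Notre Dame J. Form. Log. \textbf{52} (2011), 149--162.

\bibitem{Kihara}
T.~Kihara,
\emph{Degrees of incomputability, realizability and constructive reverse
mathematics}, arXiv:2002.10712.

\bibitem{KV}
S.~C. Kleene and R.~E. Vesley,
\emph{The foundations of intuitionistic mathematics}, North-Holland, 1965.

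\bibitem{vO90}
J.~van Oosten, \emph{Lifschitz' realizability},
J. Symbolic Logic \textbf{55} (1990), 805--821.

\bibitem{vO96}
J.~van Oosten, \emph{Two remarks on the Lifschitz realizability topos},
J. Symbolic Logic \textbf{61} (1996), 70--79.

\bibitem{RS}
M.~Rathjen and A.~W. Swan,
\emph{Lifschitz realizability as a topological construction},
J. Symbolic Logic \textbf{85} (2020), 1342--1375.

\bibitem{Simpson}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed.,
Cambridge University Press, 2009.

\bibitem{Troelstra}
A.~S. Troelstra (ed.),
\emph{Metamathematical investigation of intuitionistic arithmetic and analysis},
Lecture Notes in Mathematics, vol.~344, Springer, 1973.

\bibitem{Ziegler}
M.~Ziegler, \emph{Real hypercomputation and continuity},
Theory Comput. Syst. \textbf{41} (2007), 177--206.

\end{thebibliography}

\end{document}
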